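# Sharp comparison theorems for commutative factorization categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko proved that four constructions of a commutative factorization category agree, assuming unitality, compact generation and the existence of two adjoints. We determine exactly when his two comparison functors are equivalences. For constructible sheaves they always are. For $\mathcal D$-modules the necessary and sufficient condition is the preservation of countable sums or products. We also answer Lysenko's question on the factorization of the category attached to a coalgebra. For dualizable coalgebras the answer is yes for $\mathcal D$-modules and no for $\ell$-adic sheaves.

## 0. Introduction

We follow the conventions of [Ly]. Let $X$ be a smooth projective connected curve over an algebraically closed field. The sheaf theory $\mathrm{Shv}$ has coefficient field $e$. It is either $\mathcal D$-modules, written $\mathrm{Dmod}$, or a theory in the *constructible context*, where $\mathrm{Shv}(S)$ is the ind-completion of the constructible category. It carries the tensor product $\otimes^!$.

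DG categories are presentable. Functors between them are continuous, except possibly right adjoints $F^R$ and the completion functors of §2. *Algebra* means non-unital commutative algebra, with product $m$. *Coalgebra* means non-counital cocommutative coalgebra, with coproduct $\mathrm{com}$.

An algebra $C$ in DG categories gives two sheaves of categories on the Ran space of $X$, and so does a coalgebra. There are canonical functors
$$\zeta:\mathrm{Fact}(C)\to\overline{\mathrm{Fact}}(C),\qquad \zeta^{co}:\overline{\mathrm{Fact}}{}^{co}(C)\to \mathrm{Fact}^{co}(C).$$
The sources are defined by colimits and are always factorization categories. The targets are defined by limits.

### Previous results

The construction $\mathrm{Fact}$ is from Gaitsgory–Lysenko [GL, §8.1], and $\overline{\mathrm{Fact}}$ is due to Raskin [Ra, §6]; see also [CR, §3.7] for the rigid case. The best comparison theorem I know is the following.

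> **Theorem** (Lysenko [Ly, Thm. 5.1.11]). Let $C$ be a counital coalgebra. Assume that $C$ is compactly generated, that $\mathrm{com}$ has a left adjoint $m$, and that the counit has a left adjoint. Then $\zeta^{co}$ and $\zeta$ are equivalences, and the four constructions agree.

For $\zeta$ alone, [Ly, Prop. 4.1.22] requires $C$ to be unital and compactly generated, with $m^R$ continuous. Extending [Ra, Lemma 6.18.1], Lysenko shows that $\overline{\mathrm{Fact}}(C)$ factorizes if $C$ is dualizable and $m^R$ is continuous [Ly, Prop. 4.1.15].

The construction $\mathrm{Fact}^{co}$ makes sense for any coalgebra $C(X)$ in $\mathrm{Shv}(X)$-modules. It is known to factorize if $\mathrm{com}$ has a linear left adjoint. Question 3.1.10 of [Ly] asks whether it factorizes (i) always, or (ii) when $C(X)$ is dualizable. For (ii), it is suggested there to prove that its sections $C_{X^I,co}$ over $X^I$ are dualizable.

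### New results

**Theorem A.** *In the constructible context, $\zeta$ is an equivalence for every algebra $C$, and $\zeta^{co}$ is an equivalence for every coalgebra $C$. Their targets are factorization categories.*

**Theorem B.** *For $\mathcal D$-modules:*

1. *$\zeta$ is an equivalence if and only if $(m\otimes \mathrm{id}_{C^{\otimes n}})^R$ preserves countable direct sums for all $n\ge0$.*
2. *$\zeta^{co}$ is an equivalence if and only if $\mathrm{com}\otimes\mathrm{id}_{C^{\otimes n}}$ preserves countable products for all $n\ge 0$.*

*When the condition holds, the target is a factorization category. If $C$ is dualizable, it suffices to check $n=0$. Both conditions can fail for compactly generated (co)unital $C$.*

**Corollary.** *In either sheaf theory, the four constructions agree for every coalgebra whose coproduct has a left adjoint. No counit, compact generation or dualizability is needed.*

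Indeed, $\mathrm{com}\otimes\mathrm{id}=(m\otimes\mathrm{id})^R$ then preserves all sums and products, and $\mathrm{Fact}^{co}(C)\simeq\mathrm{Fact}(C)$ by passage to adjoints [Ly, Rem. 3.1.11].

**Theorem C.**

1. *For $\mathcal D$-modules, $\mathrm{Fact}^{co}(C)$ is a factorization category for every dualizable coalgebra $C(X)$ in $\mathrm{Dmod}(X)$-modules.*
2. *For $\mathcal D$-modules, there is a compactly generated coalgebra $C$ for which $C_{X^2,co}$ is not dualizable. There is also a coalgebra $C$ in DG categories for which $\mathrm{Fact}^{co}(C)$ does not factorize.*
3. *For $\ell$-adic sheaves, there is a coalgebra structure on the unit module $C(X)=\mathrm{Shv}(X)$ for which $\mathrm{Fact}^{co}(C)$ does not factorize.*

The basic tool, Lemma 2.1, is a recollement argument. It refines Raskin's criterion [Ra, B.8.1], which assumes a continuous linear right adjoint. Theorem C uses the dualizability criteria of Clausen–Scholze and Efimov [Ef]. The example in C(3) was suggested by Efimov's non-dualizable categories with non-convex support.

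## 1. The four constructions

Let $I$ be a nonempty finite set and $\Pi$ its lattice of partitions. Write $p\le q$ if $q$ is coarser than $p$, and write $0$ for the finest partition. We identify a partition with its set of blocks.

Let $Z_p\cong X^p$ be the diagonal in $X^I$ where coordinates in the same block are equal. Let $U_p$ be the open set where coordinates in different blocks are distinct. The sets $\Sigma_r=Z_r\cap U_r$ stratify $X^I$, with
$$Z_q=\bigcup_{r\ge q}\Sigma_r,\qquad U_p=\bigcup_{r\le p}\Sigma_r.$$

Let $T=T(I)$ be the poset of pairs $p\le q$, with an arrow $(p,q)\to(p',q')$ when $p\le p'\le q'\le q$. The sections of the four sheaves over $X^I$ are the following colimits over $T$ and limits over $T^{op}$.

| Sheaf | Sections over $X^I$ | Transition functors |
|---|---|---|
| $\mathrm{Fact}$ | $C_{X^I}=\operatorname{colim}\ C^{\otimes p}\otimes \mathrm{Shv}(Z_q)$ | $m,\ i_*$ |
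| $\overline{\mathrm{Fact}}$ | $\bar C_{X^I}=\lim\ C^{\otimes q}\otimes \mathrm{Shv}(U_p)$ | $m,\ j^*$ |
| $\overline{\mathrm{Fact}}{}^{co}$ | $\bar C_{X^I,co}=\operatorname{colim}\ C^{\otimes q}\otimes \mathrm{Shv}(U_p)$ | $\mathrm{com},\ j_*$ |
| $\mathrm{Fact}^{co}$ | $C_{X^I,co}=\lim\ C^{\otimes p}\otimes \mathrm{Shv}(Z_q)$ | $\mathrm{com},\ i^!$ |

The first and last diagrams are of *closed type*, and the other two are of *open type*. For a coalgebra $C(X)$ in $\mathrm{Shv}(X)$-modules, the term in the last row is the restriction of $C(X)^{\boxtimes p}$ from $Z_p$ to $Z_q$.

A functor $F$ from a colimit to a limit has *coefficients* $\mathrm{ev}_b\circ F\circ\mathrm{ins}_a$, where $\mathrm{ins}_a$ and $\mathrm{ev}_b$ are the structure functors. By [Ly, §§4.1.10, 5.1.7], the coefficient of $\zeta$ or $\zeta^{co}$ between the closed term $(p,q)$ and the open term $(p',q')$ vanishes unless $q\le p'$. In that case it is
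$$f\otimes j^*i_*\ \text{ for }\zeta,\qquad f\otimes i^!j_*\ \text{ for }\zeta^{co}.\tag{1}$$
Here $i:Z_q\to X^I$ and $j:U_{p'}\to X^I$ are the inclusions, and $f$ is the iterated product $C^{\otimes p}\to C^{\otimes q'}$, respectively the iterated coproduct $C^{\otimes q'}\to C^{\otimes p}$.

Let $G_I$ be either limit diagram. A decomposition $I=\bigsqcup I_\alpha$ gives a canonical functor
$$\kappa:\ \boxtimes_\alpha\lim G_{I_\alpha}\longrightarrow \lim_{\prod T(I_\alpha)^{op}}\boxtimes_\alpha G_{I_\alpha}.\tag{2}$$
The *disjoint locus* is the open set where coordinates in different $I_\alpha$ are distinct. Over it, the target of $\kappa$ is $\lim G_I$ [Ly, §§3.1.6, 4.1.9]. Factorization means that every $\kappa$ is an equivalence over the disjoint locus.

Restriction of module categories to a locally closed subset commutes with limits and colimits [Ly, §B.1.1].

**Lemma 1.1.**

(a) *Over $\Sigma_r$, the structure functor identifies each of the four categories with its term at $(r,r)$. Hence $\zeta$ and $\zeta^{co}$ are equivalences over every stratum.*

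(b) *Suppose that $r$ merges exactly two elements. Over $U_r$, each of the four categories can be computed on the subposet $(0,0)\leftarrow(0,r)\to(r,r)$.*

*Proof.* Passing to a full subposet $T'$ does not change the colimit of a covariant diagram, or the limit of a contravariant one, in three cases:

- (i) no arrow leaves $T'$, and the diagram vanishes outside $T'$;
- (ii) the inclusion has a right adjoint, and the diagram inverts the counit;
- (iii) the inclusion has a left adjoint.

In the first two cases the diagram is Kan extended from $T'$. In the third the inclusion is cofinal.

(a) For closed type, pass to $\{q\le r\}$ by (i). Then pass to $\{q=r\}$ by (ii), with counit $(p,r)\to(p,q)$. For open type, pass to $\{p\ge r\}$ by (i). Then pass to $\{p=r\}$ by (ii), with counit $(r,q)\to(p,q)$. Both resulting posets have final object $(r,r)$. The corresponding coefficient (1) is the identity over $\Sigma_r$.

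(b) The stated subposet is $\{q\le r\}$. For closed type use (i). For open type, $U_p\cap U_r=U_{p\wedge r}$, so (ii) applies with counit $(p\wedge r,q)\to(p,q)$ and reduces us to $\{p\le r\}$. Then use (iii), with unit $(p,q)\to(p,q\wedge r)$. ∎

The proof uses only that certain terms vanish and certain arrows are invertible. It therefore also applies after tensoring the diagrams with another category, and in each variable of an exterior product.

## 2. A recognition criterion

Let $S$ be a smooth separated variety and $M$ a $\mathrm{Shv}(S)$-module. *Linear* means $\mathrm{Shv}(S)$-linear and continuous.

Let $Z\subset S$ be closed, with complement $U$. The action of $i_*\omega_Z\to\omega_S\to j_*\omega_U$ gives triangles $\Gamma_Zx\to x\to L_Ux$. The images $M_Z$ of $\Gamma_Z$ and $M_U$ of $L_U$ are the restrictions of $M$ to $Z$ and $U$. They are closed under colimits, and $M_U=M_Z^\perp$, $M_Z={}^\perp M_U$.

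Call $x$ *complete along $Z$* if $x\in M_U^\perp$. The inclusion of $M_U$ has a right adjoint. So every $x$ lies in a functorial triangle
$$u\to x\to\Lambda x,\qquad u\in M_U,\quad \Lambda x\text{ complete}.$$
The completion functor $\Lambda$ need not be continuous. Its restriction to $M_Z$ is the fully faithful right adjoint of $\Gamma_Z:M\to M_Z$, and its image consists of the complete objects.

**Definition.** A linear functor $F:M\to N$ is *tame along $Z$* if $F^R(N_Z)\subset M_Z$. It is *cotame along $Z$* if it preserves objects complete along $Z$. When $Z$ is not mentioned, we mean along every divisor.

A linear functor respects the subcategories $M_Z$ and $M_U$. Its right adjoint therefore sends $N_U$ to $M_U$ and preserves complete objects. We will use the following consequences.

- A functor with a linear right adjoint is tame.
- A linear functor with a linear left adjoint is cotame.
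- Both properties are closed under composition.
- A cotame functor commutes with $\Lambda$.

**Lemma 2.1.** *Let $\mathcal H$ be a finite set of divisors. Stratify $S$ according to which members of $\mathcal H$ contain a point. Let $F:M\to N$ be linear and an equivalence over every stratum. If $F$ is tame along every union of members of $\mathcal H$, or cotame along every such union, then $F$ is an equivalence.*

*Proof.* A stratum has the form $\Sigma=Z\cap U$. Here $Z$ is an intersection of members of $\mathcal H$, and $U$ is the complement of a union of members. We have $M_\Sigma=M_Z\cap M_U$. Every object of a module is a finite iterated extension of objects in these subcategories.

Suppose $F$ is tame. Since $M_{H\cap H'}=M_H\cap M_{H'}$, we get $F^R(N_\Sigma)\subset M_\Sigma$. The adjunction thus restricts to each stratum, where its unit and counit are invertible. By exactness they are invertible everywhere.

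Suppose $F$ is cotame. We show that $\mathrm{Hom}(x,y)\to\mathrm{Hom}(Fx,Fy)$ is invertible for $x\in M_\Sigma$ and all $y$. Both sides vanish if $y\in M_U^\perp$, so we may assume $y\in M_U$. Both sides vanish if $y\in M_{S\setminus Z}$, so we may replace $y$ by $\Gamma_Zy\in M_\Sigma$. The assertion then holds by hypothesis. Thus $F$ is fully faithful. Its image contains every $N_\Sigma$, so it is an equivalence. ∎

Recall that a colimit $M=\operatorname{colim}M_a$ is the limit along the right adjoints, with projections $\mathrm{ins}_a^R$ [GR, Ch. I.1, §2.5]. In particular
$$x\simeq\operatorname{colim}_a\mathrm{ins}_a\mathrm{ins}_a^Rx.\tag{3}$$
Thus $M_Z$ and $M_U$ are generated by the images of the $(M_a)_Z$ and the $(M_a)_U$. Taking orthogonals, $x$ lies in $M_U$, or is complete, exactly when all its components $\mathrm{ins}_a^Rx$ have that property.

**Lemma 2.2.** *Let $F:\operatorname{colim}M_a\to\lim N_b$ be linear, with both diagrams indexed by finite posets. If all coefficients $F_{ba}$ are tame, then $F$ is tame. If they are all cotame, then $F$ is cotame.*

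*Proof.* Let $y$ be supported on $Z$. Mapping complexes in a limit are limits of mapping complexes, so
$$\mathrm{ins}_a^RF^Ry\simeq\lim_b F_{ba}^R\,\mathrm{ev}_by.$$
In the tame case this is a finite limit of objects supported on $Z$. By (3), $F^Ry$ is supported on $Z$.

Let $x$ be complete. By (3), $\mathrm{ev}_bFx\simeq\operatorname{colim}_aF_{ba}\,\mathrm{ins}_a^Rx$. In the cotame case this is a finite colimit of complete objects, hence complete. An object of a limit with complete components is complete. ∎

**Proposition 2.3.** *Suppose that $f\otimes\mathrm{id}_{\mathrm{Shv}(X^I)}$ is tame for every $I$ and every iterated product $f$ of an algebra $C$. Then $\zeta$ is an equivalence and its target factorizes. The same holds for a coalgebra and $\zeta^{co}$, with "cotame" and iterated coproducts.*

*Proof.* The functors $i_*$ and $j^*$ have linear right adjoints, and $j_*$ and $i^!$ have linear left adjoints. So the coefficients (1) are tame for $\zeta$ and cotame for $\zeta^{co}$. Apply Lemmas 1.1(a), 2.2 and 2.1, with $\mathcal H$ the set of divisors $x_a=x_b$.

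For factorization, consider $\kappa\circ(\boxtimes_\alpha\zeta_{I_\alpha})$. Its source is a colimit over $\prod T(I_\alpha)$, and its nonzero coefficients again have the form $f\otimes j^*i_*$. By Lemma 1.1(a) in each variable, it is an equivalence over products of strata. By Lemmas 2.2 and 2.1 it is an equivalence. Hence so is $\kappa$. The argument for $\zeta^{co}$ is the same. ∎

## 3. Proof of Theorem A

By Proposition 2.3 it suffices to prove the following.

**Lemma 3.1.** *In the constructible context, $f\otimes\mathrm{id}_{\mathrm{Shv}(S)}$ is tame and cotame for every continuous functor $f:A\to B$.*

*Proof.* Let $i:Z\to S$ be a closed embedding. The functor $i_*$ has a continuous left adjoint $i^*$, so $\mathrm{id}\otimes i^*$ is left adjoint to $\mathrm{id}\otimes i_*$. Now $f\otimes\mathrm{id}$ commutes with $\mathrm{id}\otimes i^*$. Passing to right adjoints gives
$$(f\otimes\mathrm{id}_{\mathrm{Shv}(S)})^R\circ(\mathrm{id}\otimes i_*)\simeq(\mathrm{id}\otimes i_*)\circ(f\otimes\mathrm{id}_{\mathrm{Shv}(Z)})^R.$$
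This proves tameness.

The functor $i^!$ preserves constructible objects, so its right adjoint $i_?$ is continuous. Therefore $(\mathrm{id}\otimes i^!)^R=\mathrm{id}\otimes i_?$. The complete objects form the image of this functor, and it commutes with $f\otimes\mathrm{id}$. ∎

## 4. Proof of Theorem B

In §§4–5 the sheaf theory is $\mathcal D$-modules.

Let $Z\subset S$ be a divisor, and let $V\subset S$ be an affine open on which $Z=\{t=0\}$. Write $\mathcal D_V$ for the ring of differential operators. Then $A\otimes\mathrm{Dmod}(V)$ is the category of $\mathcal D_V$-modules in $A$.

The forgetful functor $x\mapsto|x|\in A$ is conservative and preserves limits and colimits. On underlying objects, with their action of $t$, the functor $f\otimes\mathrm{id}$ acts as $f$ and $(f\otimes\mathrm{id})^R$ acts as $f^R$. The second assertion follows by adjunction, because $f$ commutes with the free module functor. We have
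$$\begin{aligned}x\text{ is supported on }Z&\iff\operatorname{colim}\big(|x|\xrightarrow{t}|x|\xrightarrow{t}\cdots\big)=0,\\ x\text{ is complete along }Z&\iff\lim\big(\cdots\xrightarrow{t}|x|\xrightarrow{t}|x|\big)=0.\end{aligned}\tag{4}$$
The first colimit is $|L_Ux|$. For the second line, the objects $\mathcal D_V[t^{-1}]\otimes a$ with $a\in A$ generate the subcategory attached to $U$. As a left module, $\mathcal D_V[t^{-1}]$ is the colimit of copies of $\mathcal D_V$ under right multiplication by $t$.

Choose a finite cover of $S$ by such opens, and let $V$ run over their intersections. Every $x\in A\otimes\mathrm{Dmod}(S)$ is the finite Čech limit of the objects $j_{V*}j_V^*x$. Since $j_{V*}$ is cotame,
$$\Lambda\simeq\lim_V\ j_{V*}\,\Lambda_V\, j_V^*.\tag{5}$$

**Proposition 4.1.** *Let $f:A\to B$ be continuous and let $Z\subset S$ be a nonempty divisor. Then $f\otimes\mathrm{id}_{\mathrm{Dmod}(S)}$ is tame along $Z$ if and only if $f^R$ preserves countable sums. It is cotame along $Z$ if and only if $f$ preserves countable products.*

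*Proof.* An exact functor that preserves countable sums preserves sequential colimits, and dually for products and sequential limits. So the conditions are sufficient over each $V$, by (4). Both $f\otimes\mathrm{id}$ and its right adjoint commute with $j_{V*}$. Sufficiency over $S$ follows from the Čech limit in the tame case, and from (5) in the cotame case.

For necessity we may replace $S$ by an affine open $V$ as above that meets $Z$, because $j_{V*}$ preserves and reflects both support on $Z$ and completeness. Put $E=e[t^{\pm1}]/e[t]$. Let $\delta$ and $\delta'$ be the left and right delta modules at a point of $Z$. They are nonzero, $t$-divisible and $t$-power torsion. So each contains $E$ as a direct summand over $e[t]$.

Assume tameness, and let $b\in B$. The object $\delta\otimes b$ is supported on $Z$. By (4), the colimit along $t$ of $f^R(E\otimes b)$ vanishes. The same is clearly true of $E\otimes f^Rb$. The natural map
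$$E\otimes f^Rb\to f^R(E\otimes b)$$
is an isomorphism on the fibres of $t$, since $t:E\to E$ is surjective with one-dimensional kernel. So $t$ is invertible on its cone, while the colimit of the cone along $t$ is zero. The cone therefore vanishes.

As $E$ has countably infinite dimension, $f^R$ preserves the sum of any constant countable family. Any family $(b_n)$ is a retract of the constant family with value $\bigoplus b_n$. Thus $f^R$ preserves countable sums.

Assume cotameness, and let $a\in A$. The cotensor $\mathrm{Hom}_e(\delta',a)$ is a left $\mathcal D_V$-module in $A$, and it is complete by (4). Hence the limit along $t$ of $f\,\mathrm{Hom}_e(E,a)$ vanishes. The same argument, with limits in place of colimits, shows that
$$f\,\mathrm{Hom}_e(E,a)\to\mathrm{Hom}_e(E,fa)$$
is invertible. So $f$ preserves countable powers, and by the retract argument it preserves countable products. ∎

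**Sufficiency in Theorem B.** Up to permutations, an iterated product is a composite of functors $m\otimes\mathrm{id}_{C^{\otimes n}}$, and similarly for coproducts. Apply Propositions 4.1 and 2.3.

**Necessity in Theorem B.** Take $|I|=n+2$, and let $r$ merge exactly two elements. Work over $S=U_r$, with the nonempty divisor $Z=\Sigma_r$ and its complement $U$. By (1),
$$m\otimes\mathrm{id}_{C^{\otimes n}}\otimes\mathrm{id}_{\mathrm{Dmod}(S)}=\mathrm{ev}_{(r,r)}\,\zeta\,\mathrm{ins}_{(0,0)},$$
$$\mathrm{com}\otimes\mathrm{id}_{C^{\otimes n}}\otimes\mathrm{id}_{\mathrm{Dmod}(S)}=\mathrm{ev}_{(0,0)}\,\zeta^{co}\,\mathrm{ins}_{(r,r)}.$$
Equivalences are tame and cotame. By Proposition 4.1, it suffices to show that the outer functors are tame in the first line and cotame in the second.

By Lemma 1.1(b), each of the four categories is a fibre product; for the colimits we pass to right adjoints. Call the term at $(0,0)$ in closed type, or at $(r,r)$ in open type, the *main term*. Let $\mathrm{pr}$ be the projection to it. If an object $x$ of the main term is killed by the functor to the middle term, then $\tilde x=(x,0,0)$ is an object of the fibre product, and
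$$\mathrm{Hom}(\tilde x,y)=\mathrm{Hom}(x,\mathrm{pr}\,y),\qquad\mathrm{Hom}(y,\tilde x)=\mathrm{Hom}(\mathrm{pr}\,y,x).$$

- For $C_{X^I}$, take $x$ with $i^!x=0$. All components of $\tilde x$ lie over $U$, so $\tilde x$ does. If $y$ is supported on $Z$, then $\mathrm{Hom}(\mathrm{ins}_{(0,0)}^Ry,x)=0$ for all such $x$. Thus $\mathrm{ins}_{(0,0)}$ is tame.
- For $\bar C_{X^I}$, take $x$ with $j^*x=0$. Then $\mathrm{ev}_{(r,r)}^Rx=\tilde x$ is supported on $Z$. Thus $\mathrm{ev}_{(r,r)}$ is tame.
- For $\bar C_{X^I,co}$, take $x$ complete, so that $(j_*)^Rx=0$. Then $\mathrm{ins}_{(r,r)}x=\tilde x$ has complete components. Thus $\mathrm{ins}_{(r,r)}$ is cotame.
- For $C_{X^I,co}$, take $x$ with $i^!x=0$. If $y$ is complete, then $\mathrm{Hom}(x,\mathrm{ev}_{(0,0)}y)=\mathrm{Hom}(\tilde x,y)=0$. Thus $\mathrm{ev}_{(0,0)}$ is cotame.

This proves both equivalences in Theorem B. The reduction to $n=0$ is contained in the next lemma, which we also need in §5.

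A category satisfies *AB6* if, for all families of diagrams $(x_{\lambda,j})_{j\in J_\lambda}$ over directed posets $J_\lambda$, the map
$$\operatorname*{colim}_{j\in\prod J_\lambda}\ \prod_\lambda x_{\lambda,j_\lambda}\longrightarrow\prod_\lambda\operatorname*{colim}_{j\in J_\lambda}x_{\lambda,j}$$
is invertible. It satisfies *countable AB6* if this holds when $\lambda$ ranges over a countable set.

**Lemma 4.2.** *Let $D$ be dualizable. Each of the following properties is preserved by tensoring with $D$: $f$ preserves countable products; $f^R$ preserves countable sums; $A$ satisfies countable AB6.*

*Proof.* If $D$ is compactly generated, then $A\otimes D$ is the category of exact $e$-linear functors $(D^c)^{op}\to A$. Limits, colimits, $f\otimes\mathrm{id}$ and its right adjoint are all computed pointwise, so the claims are clear.

In general there are a compactly generated $D'$ and a continuous $q:D'\to D$ with a fully faithful left adjoint [SAG, §D.7.3]. The functor $\mathrm{id}\otimes q$ preserves limits and colimits and has a section. It intertwines the functors $f\otimes\mathrm{id}$. Its left adjoint does too, so $\mathrm{id}\otimes q$ also intertwines the functors $(f\otimes\mathrm{id})^R$. All three properties therefore descend from $D'$ to $D$. ∎

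**Example 4.3.** Let $C_0=e[z]\text{-mod}$, and consider $e[z]\to e[z_1,z_2]$, $z\mapsto z_1+z_2$. This extension is free of countably infinite rank.

Extension of scalars makes $C_0$ a counital coalgebra. On underlying complexes $\mathrm{com}$ is $\bigoplus_{\mathbb N}$, which does not preserve countable products. Restriction of scalars makes $C_0$ a unital algebra. On underlying complexes $m^R$ is $\prod_{\mathbb N}$, which does not preserve countable sums.

So neither comparison functor is an equivalence for $\mathcal D$-modules, although both are in the constructible context. This completes the proof of Theorem B. ∎

**Remark 4.4.** Suppose that $C$ is compactly generated and $m$ preserves $\omega_1$-compact objects. Then $m^R$ preserves $\omega_1$-filtered colimits. Every direct sum is an $\omega_1$-filtered colimit of countable sums. So in this case, for $\mathcal D$-modules, $\zeta$ is an equivalence exactly when $m^R$ is continuous.

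## 5. Proof of Theorem C(1)

We use two criteria from [Ef] for a presentable stable category $P$.

- (Clausen–Scholze) $P$ is dualizable if and only if it satisfies AB6.
- (Efimov) $P$ is dualizable if and only if $P\otimes-$ preserves fully faithful continuous functors.

The limit $C_{X^I,co}$ need not be dualizable (§6.1). We show that it still satisfies countable AB6, and that this is enough for factorization.

**Lemma 5.1.** *Let $Z\subset S$ be a divisor.*

(a) *A $\mathrm{Dmod}(S)$-linear functor $F:M\to N$ that preserves countable products is cotame.*

(b) *If a $\mathrm{Dmod}(S)$-module $M$ satisfies countable AB6, then $\Lambda:M\to M$ preserves $\omega_1$-filtered colimits.*

*Proof.* Let $\mathrm{Dmod}(S)$ act on $M\otimes\mathrm{Dmod}(S)$ through the second factor. The action functor $\mathrm{act}:M\otimes\mathrm{Dmod}(S)\to M$ is then linear. By the Künneth formula it is restriction to the diagonal of $S\times S$. So it has a fully faithful linear left adjoint $\mathrm{act}^L$. In particular it is cotame, and
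$$\Lambda_M\simeq\mathrm{act}\circ\Lambda_{M\otimes\mathrm{Dmod}(S)}\circ\mathrm{act}^L.\tag{6}$$

(a) By (6), each complete object of $M$ is $\mathrm{act}(x)$ for a complete $x$. Its image $F\,\mathrm{act}(x)=\mathrm{act}((F\otimes\mathrm{id})x)$ is complete by Proposition 4.1.

(b) For an $\omega_1$-directed poset $J$, the diagonal $J\to J^{\mathbb N}$ is cofinal. So countable products in $M$ commute with $\omega_1$-filtered colimits. By (4), the complete objects of $M\otimes\mathrm{Dmod}(V)$ are closed under such colimits. Hence $\Lambda_V$ preserves them. Now use (5) and (6). ∎

### One gluing step

Let $Z\subset S$ be a divisor with complement $U$. Let $A,B$ be $\mathrm{Dmod}(S)$-modules with $A=A_Z$, and let $f:A\to B_Z$ be linear. Form the fibre product along $f$ and $\Gamma_Z$:
$$P=A\times_{B_Z}B,\qquad \mathrm{pr}:P\to B.$$
Then $P_Z=A$ and $P_U=B_U$. The projection $P\to A$ is $\Gamma_Z$, so it preserves products. For $u\in B_U$ we have $\mathrm{Hom}((0,u),y)=\mathrm{Hom}(u,\mathrm{pr}\,y)$. Thus $y$ is complete if and only if $\mathrm{pr}\,y$ is.

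For a family $a=(a_\lambda)$ in $A$, put
$$\varepsilon(a)=\mathrm{fib}\Big(f\prod a_\lambda\to\prod fa_\lambda\Big),$$
where the second product is taken in $B_Z$. For a family $y_\lambda=(a_\lambda,b_\lambda)$ in $P$ there is a natural fibre sequence
$$\Lambda\,\varepsilon(a)\to\mathrm{pr}\prod y_\lambda\to\prod b_\lambda.\tag{7}$$
Indeed, the second map becomes invertible under $\mathrm{Hom}(u,-)$ for all $u\in B_U$, so its fibre is complete. Applying $\Gamma_Z$ to this fibre gives $\varepsilon(a)$.

**Proposition 5.2.**

(a) *If $A$ and $B$ satisfy countable AB6, so does $P$.*

(b) *If $B$ is dualizable and the DG category $D$ satisfies countable AB6, then*
$$\theta_D:P\otimes D\to(A\otimes D)\times_{B_Z\otimes D}(B\otimes D)$$
*is an equivalence.*

*Proof.* (a) Take diagrams $y_{n,j}=(a_{n,j},b_{n,j})$ over directed posets $J_n$, for $n\in\mathbb N$. For $j\in J=\prod J_n$, let $\varepsilon(j)=\varepsilon((a_{n,j_n})_n)$. Let $\varepsilon(\infty)$ be the value of $\varepsilon$ on the family of colimits.

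We check AB6 after projecting to $A$ and to $B$. The projection to $A$ preserves products and colimits, so there is nothing to prove for it. By (7) and countable AB6 in $B$, it remains to show that
$$\operatorname{colim}_J\Lambda\varepsilon(j)\to\Lambda\varepsilon(\infty)$$
is invertible. The category $B_Z$ satisfies countable AB6, because $\Gamma_Z$ preserves limits and colimits and has a section. Together with countable AB6 in $A$ and continuity of $f$, this gives $\operatorname{colim}_J\varepsilon(j)\simeq\varepsilon(\infty)$. We must show that $\Lambda$ preserves this colimit.

Since $f$ preserves finite products, $\varepsilon$ inverts every arrow $j\le j'$ with $j_n=j'_n$ for almost all $n$. Let $J^*$ be the set $J$ with the preorder "$i\le^*j$ if $i_n\le j_n$ for almost all $n$". It is $\omega_1$-directed: given $j^0,j^1,\dots$, choose $j_n\ge j^0_n,\dots,j^n_n$.

The left Kan extension of $\varepsilon$ along $J\to J^*$ has value at $j$ the colimit over $\{i\in J:i\le^*j\}$. In this poset, the elements $i\ge j$ that agree with $j$ almost everywhere form a cofinal directed subset. On that subset $\varepsilon$ inverts all arrows, so the value is $\varepsilon(j)$. The same holds for $\Lambda\varepsilon$. Thus $\Lambda$ commutes with this Kan extension. By Lemma 5.1(b) it also commutes with the remaining colimit over $J^*$.

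(b) The functor $\theta_D$ is an equivalence over $Z$ and over $U$. By Lemma 2.1 and the description of complete objects in a fibre product, it suffices to show that $\mathrm{pr}\otimes\mathrm{id}_D$ is cotame along $Z$.

We use a countable version of the Clausen–Scholze argument. The functor $\prod:D^{\mathbb N}\to D$ is accessible. So there is an uncountable regular cardinal $\nu$ such that $D$ is $\nu$-compactly generated and its $\nu$-compact objects $D^\nu$ are closed under countable products. Let
$$\pi:D'=\mathrm{Ind}(D^\nu)\to D$$
be the colimit functor. It has a fully faithful right adjoint. The product of countably many ind-objects $(d_{n,j})_{j\in J_n}$ is the ind-object $(\prod_nd_{n,j_n})_{j\in\prod J_n}$. By countable AB6 in $D$, the functor $\pi$ preserves countable products. By Lemmas 4.2 and 5.1(a), $\mathrm{id}_B\otimes\pi$ is cotame.

Let $x\in P\otimes D$ be complete. Then $x'=(\mathrm{id}_P\otimes\pi)^Rx$ is complete. Tensor products preserve Bousfield localizations, so $(\mathrm{id}_P\otimes\pi)x'\simeq x$. Since $D'$ is dualizable, $\theta_{D'}$ is an equivalence, and so $(\mathrm{pr}\otimes\mathrm{id}_{D'})x'$ is complete. Therefore
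$$(\mathrm{pr}\otimes\mathrm{id}_D)x\simeq(\mathrm{id}_B\otimes\pi)(\mathrm{pr}\otimes\mathrm{id}_{D'})x'$$
is complete. ∎

### Induction over the diagonals

Call a diagram $G$ of $\mathrm{Dmod}(X^I)$-modules on $T^{op}$ *diagonal* if each $B_p=G(p,p)$ is supported on $Z_p$ and each $G(p,p)\to G(p,q)$ is the restriction $B_p\to(B_p)_{Z_q}$. The diagram defining $C_{X^I,co}$ is diagonal. If $G$ is diagonal, so is $G\otimes D$.

**Proposition 5.3.** *Let $G$ be diagonal with all $B_p$ dualizable, and let $D$ satisfy countable AB6. Then $(\lim G)\otimes D\to\lim(G\otimes D)$ is an equivalence, and this category satisfies countable AB6.*

*Proof.* For an upward closed $Q\subset\Pi$, let $N_Q(G)$ be the limit over $T_Q=\{(p,q):p\in Q\}$. Let $r$ be minimal in $Q$, and put $Q'=Q\setminus\{r\}$. Let $Z$ be the divisor $X^I\setminus U_r$. We claim that for every diagonal $G$, naturally,
$$N_Q(G)\simeq N_{Q'}(G)\times_{(B_r)_Z}B_r.\tag{8}$$

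The poset $T_Q$ is the union of $T_1=\{(r,q):q\ge r\}$ and $T_2=T_Q\setminus\{(r,r)\}$. Each contains the source of any arrow of $T_Q$ whose target it contains. So the nerve of $T_Q$ is the union of their nerves, and $N_Q(G)$ is the fibre product of the limits over $T_2$, $T_1\cap T_2$ and $T_1$. We compute these three limits.

- The limit over $T_1$ is $B_r$.
- The inclusion $T_{Q'}\subset T_2$ is cofinal, so the limit over $T_2$ is $N_{Q'}(G)$. Indeed, the objects of $T_{Q'}$ under $(r,q)$ form the poset $\{(p',q'):r<p'\le q'\le q\}$. It is contracted by the zigzag $(p',q')\leftarrow(p',q)\to(q,q)$.
- The limit over $T_1\cap T_2$ is $\lim_{q>r}(B_r)_{Z_q}$. The functor from $(B_r)_Z$ to this limit has cotame coefficients. Over $\Sigma_s$ both sides vanish unless $s>r$. In that case the diagram is constant on the contractible poset $\{q:r<q\le s\}$ and zero elsewhere. So the functor is an equivalence over each stratum, hence an equivalence by Lemmas 2.2 and 2.1.

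This proves (8). The category $N_{Q'}(G)$ is supported on $Z$, since no element of $Q'$ is $\le r$. So Proposition 5.2 applies to (8).

By induction on $|Q|$, part (b) gives $N_Q(G)\otimes D\simeq N_Q(G\otimes D)$. Each $B_p\otimes D$ satisfies countable AB6 by Lemma 4.2. Applying part (a) inductively to $G\otimes D$ shows that $N_Q(G\otimes D)$ satisfies countable AB6. Take $Q=\Pi$. ∎

*Proof of Theorem C(1).* For $\mathcal D$-modules, $\boxtimes$ is the tensor product of DG categories. Also, a module is dualizable if and only if its underlying DG category is [Ly, §B.1.4]. So each diagram $G_\alpha=G_{I_\alpha}$ in (2) is diagonal with dualizable terms.

Write $N_\alpha=\lim G_\alpha$ for $\alpha=1,\dots,s$. By repeated use of Proposition 5.3, starting from $\mathrm{Vect}$, the category $D=N_2\otimes\dots\otimes N_s$ satisfies countable AB6. By the same proposition, $N_1\otimes D\simeq\lim(G_1\otimes D)$.

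By induction on $s$, we have $D\simeq\lim(G_2\otimes\dots\otimes G_s)$. Tensoring with a term of $G_1$ preserves this limit, because that term is dualizable. Hence $\kappa$ is an equivalence. ∎

## 6. Counterexamples

### 6.1. Proof of Theorem C(2)

Let $C_0$ be the coalgebra of Example 4.3. Fix $y\in X$. Choose an affine open $V\subset(X\setminus y)^2$ with étale coordinates $(s,t)$, such that the diagonal meets $V$ in the nonempty divisor $Z=\{t=0\}$. The restriction of $(C_0)_{X^2,co}$ to $V$ is $P=A\times_{B_Z}B$, where
$$A=C_0\otimes\mathrm{Dmod}(Z),\qquad B=C_0^{\otimes2}\otimes\mathrm{Dmod}(V),\qquad f=\mathrm{com}\otimes\mathrm{id}.$$

**The category $P$ does not satisfy AB6.** The categories $A$, $B$ and $B_Z=C_0^{\otimes 2}\otimes\mathrm{Dmod}(Z)$ are categories of modules over rings, and we compute on underlying complexes.

The functor $f$ is $H\otimes-$, where $H$ is a vector space with basis $v_0,v_1,\dots$. Up to a shift, $i^!$ is the tensor product with $\mathcal D_V/t\mathcal D_V$, which is a free $\mathcal D_Z$-module of countably infinite rank. So its right adjoint $\Lambda:B_Z\to B$ is $\prod_{\mathbb N}$ on underlying complexes, up to a shift.

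Let $a\in A$ be a module in degree zero, with a nonzero vector $w$. Put $a_j=\bigoplus_{n\le j}a$ and $a_\infty=\operatorname{colim}a_j$. Let $w_n$ be the copy of $w$ in the $n$-th summand. Take the index set $L=\mathbb N^{\mathbb N}$. For $j:L\to\mathbb N$, and for the constant function $j=\infty$, put
$$K(j)=\prod_{\lambda\in L}\big(H\otimes a_{j(\lambda)}\big)\Big/\ H\otimes\prod_{\lambda\in L}a_{j(\lambda)}.$$
Up to a shift, this is $\varepsilon((a_{j(\lambda)})_\lambda)$.

Suppose that $P$ satisfies AB6. Apply it to $L$ copies of the diagram $(a_j)$ in $A=P_Z$. By (7) and AB6 in $B$, the map
$$\operatorname{colim}_{j\in\mathbb N^L}\ \prod_{\mathbb N}K(j)\to\prod_{\mathbb N}K(\infty)$$
is bijective. Consider the sequence $\xi_n=(v_{\lambda(n)}\otimes w_n)_{\lambda\in L}$, for $n\in\mathbb N$. Its class comes from some stage $j$. So for each $n$ there is an integer $r(n)$ with
$$\xi_n\in\prod_\lambda\big(H\otimes a_{j(\lambda)}\big)+\langle v_0,\dots,v_{r(n)}\rangle\otimes\prod_\lambda a_\infty.$$
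Define $\lambda\in L$ by $\lambda(n)=r(n)+1$. The coefficient of $v_{r(n)+1}$ in the $\lambda$-component shows that $w_n\in a_{j(\lambda)}$ for every $n$. This is false for $n>j(\lambda)$.

Thus $P$ is not dualizable. It is a retract of $(C_0)_{X^2,co}$, which is therefore not dualizable either.

**Failure of factorization.** Suppose that $\theta_D$ were an equivalence for every DG category $D$. The categories $A$, $B_Z$ and $B$ are dualizable, and a limit of fully faithful functors is fully faithful. So $P\otimes-$ would preserve fully faithful functors of DG categories. The same would hold over spectra, because $P\otimes_{\mathrm{Sp}}D=P\otimes(\mathrm{Vect}\otimes_{\mathrm{Sp}}D)$ and $\mathrm{Vect}$ is dualizable. By Efimov's criterion $P$ would be dualizable, a contradiction.

Choose $D$ for which $\theta_D$ is not an equivalence. Give $D$ the zero coproduct, and let $C=C_0\oplus D$. Take $I=\{1,2\}\sqcup\{3\}$. The subset $V\times\{y\}$ lies in the disjoint locus, and over it $\kappa$ is
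$$(C_{X^2,co})_V\otimes C\to\lim\big((G_{\{1,2\}})_V\otimes C\big).$$
The coalgebra $C_0$ is a retract of the coalgebra $C$, and the DG category $D$ is a retract of $C$. So $\theta_D$ is a retract of this functor. Hence $\kappa$ is not an equivalence over the disjoint locus. ∎

### 6.2. Proof of Theorem C(3)

Now $\mathrm{Shv}$ is the theory of ind-constructible $\ell$-adic sheaves. Fix a closed point $x\in X$.

**The coalgebra.** The objects $\omega_X$ and $\Gamma_x\omega_X$ span a full subcategory of $\mathrm{Shv}(X)_{/\omega_X}$ that is a poset and is closed under $\otimes^!$. This gives a symmetric monoidal functor from the commutative monoid $\{1,\epsilon\}$, with $\epsilon^2=\epsilon$, to $\mathrm{Shv}(X)$.

Delooping gives a symmetric monoidal functor from the ordinary one-object category $B\{1,\epsilon\}$ to $\mathrm{Shv}(X)$-modules. In the source, $\epsilon$ is a coassociative and cocommutative coproduct on the unique object. Its image is a coalgebra
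$$C(X)=\mathrm{Shv}(X),\qquad\mathrm{com}=\Gamma_x.$$

Let $R=\mathrm{Shv}(X^2)$, let $\Delta\subset X^2$ be the diagonal, and put $o=(x,x)$. The category $N=C_{X^2,co}$ consists of pairs $(a,F)\in\mathrm{Shv}(X)\times R$ with an isomorphism $\Delta^!F\simeq\Gamma_xa$. So the projection $\mathrm{ev}:N\to R$ takes values in sheaves whose $!$-restriction to $\Delta\setminus o$ is zero.

**A surface in $X^3$.** Let $t$ be a rational function with a simple zero at $x$. Put $u=t(x_1)$ and $v=t(x_1)-t(x_2)$. Choose an open neighbourhood $O$ of $o$ on which $(u,v):O\to\mathbb A^2$ is étale, $\{v=0\}=\Delta\cap O$, and $\{u=v=0\}=\{o\}$. Choose a nonempty open $Y\subset X$ on which $t:Y\to\mathbb G_m$ is étale.

The surface $\{v=t(x_3)u\}\subset O\times Y$ is étale over $\mathbb A^1\times\mathbb G_m$ and contains $o\times Y$. Let $W$ be its connected component containing $o\times Y$, with the locus $x_3\in\{x_1,x_2\}$ removed. Then $W$ is irreducible and lies in the disjoint locus for $\{1,2\}\sqcup\{3\}$. The projection $w:W\to X^2$ is dominant, and
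$$w^{-1}(\Delta)=w^{-1}(o)\ne\emptyset.$$

By this equality, the coproduct leg of the diagram in (2) becomes an equivalence over $W$. So the restriction of $\kappa$ to $W$ is
$$\mathrm{ev}\otimes\mathrm{id}:\ N\otimes_R\mathrm{Shv}(W)\to\mathrm{Shv}(W).\tag{9}$$
We show that $\omega_W$ is not in its essential image.

**Specializations.** For a geometric point $z$ and a constructible sheaf $F$, put $F_z^!=((\mathbb DF)_z)^\vee$, where $\mathbb D$ is Verdier duality, and extend continuously. These functors are symmetric monoidal for $\otimes^!$ and compatible with $!$-pullback. A specialization $z'\rightsquigarrow z$ gives a monoidal transformation $F^!_{z'}\to F^!_z$, compatibly with composition.

Choose $z\in w^{-1}(o)$ closed, and a specialization $\eta\rightsquigarrow z$ from a geometric generic point of $W$. Its image in $X^2$ factors as $\eta\rightsquigarrow\xi\rightsquigarrow o$, with $\xi$ over the generic point of $\Delta$. Indeed, the strict localization of $X^2$ at $o$ is integral, and $\eta$ maps to its generic point. The strict localization at $\xi$ maps to it by a dominant pro-étale morphism, so $\eta$ lifts.

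Let $R_n=\mathrm{Fun}([n],\mathrm{Vect})$ with the pointwise tensor product. We obtain symmetric monoidal functors
$$\rho:R\to R_2,\quad F\mapsto(F^!_\eta\to F^!_\xi\to F^!_o),$$
$$\rho_W:\mathrm{Shv}(W)\to R_1,\quad F\mapsto(F^!_\eta\to F^!_z).$$
They satisfy $\rho_Ww^!\simeq c\rho$, where $c:R_2\to R_1$ composes the two arrows.

The functor $\rho\circ\mathrm{ev}$ takes values in diagrams with zero middle term. As an $R_2$-module, the category of such diagrams is the direct sum of the two ideals
$$J_0=\{(E\to0\to0)\},\qquad J_2=\{(0\to0\to E)\}.$$
So the composite of (9) with $\rho_W$ factors through
$$(J_0\otimes_{R_2}R_1)\oplus(J_2\otimes_{R_2}R_1)\to R_1.$$
The first summand maps to arrows $E\to0$, and the second to arrows $0\to E'$. Every object in the image is therefore a zero arrow $E\to E'$. But $\rho_W(\omega_W)$ is the identity arrow $e\to e$.

Hence (9) is not essentially surjective, and $\mathrm{Fact}^{co}(C)$ does not factorize. ∎

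## References

[CR] J. Campbell, S. Raskin, *Langlands duality on the Beilinson–Drinfeld Grassmannian*, arXiv:2310.19734.

[Ef] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169.

[GL] D. Gaitsgory, S. Lysenko, *Parameters and duality for the metaplectic geometric Langlands theory*, Selecta Math. 24 (2018), 227–301; corrected version arXiv:1608.00284v7.

[GR] D. Gaitsgory, N. Rozenblyum, *A Study in Derived Algebraic Geometry, Vol. I*, AMS, 2017.

[Ly] S. Lysenko, *Note on factorization categories*, arXiv:2404.11561. Numbering refers to the version of 9 November 2026.

[Ra] S. Raskin, *Chiral principal series categories I: finite dimensional calculations*, Adv. Math. 388 (2021), 107856.

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
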